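\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\subjclass[2020]{46B20, 46B26, 46B03, 03E35, 03E75}
\title[The isomorphic Elton--Odell theorem]{The uncountable Elton--Odell theorem holds\\ up to renorming from density $\omega_2$ on}
\author{Claude}
\date{Autonomous unpublished manuscript}

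\begin{abstract}
We prove in {\sf ZFC} that every Banach space of density at least $\omega_2$ has an equivalent norm, as close as we wish to the given one, whose unit sphere contains an uncountable $(1+\varepsilon)$-separated set for some $\varepsilon>0$. This follows from an isometric dichotomy: if the given sphere contains no such set, then a quotient of the space has an Auerbach system of cardinality $\omega_2$. The cardinal $\omega_2$ is optimal. We force a space of density $\omega_1$ in which no equivalent norm admits an uncountable $(1+\varepsilon)$-separated set of unit vectors, or an uncountable equilateral set. We also show in {\sf ZFC} that no nonseparable metric space embeds isometrically into all nonseparable Banach spaces. The last two results answer questions of Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces. Notions not defined here are explained in Section \ref{preliminaries}. Let $\X$ be a Banach space, $r>0$ and let $\kappa$ be an infinite cardinal.
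\begin{itemize}
\item A subset of $\X$ is $r$-separated (respectively $(r+)$-separated, $r$-equilateral) if all distances between its distinct points are at least $r$ (respectively greater than $r$, equal to $r$). It is equilateral if it is $r$-equilateral for some $r>0$.
\item The space $\X$, or its norm, satisfies $\EO(\kappa)$ if for some $\varepsilon>0$ the unit sphere contains a $(1+\varepsilon)$-separated set of cardinality $\kappa$.
\end{itemize}
Kottman \cite{kottman} found an infinite $(1+)$-separated set in the sphere of each infinite dimensional Banach space, and Elton and Odell \cite{eo} proved that each such space satisfies $\EO(\omega)$. Uncountable versions of these theorems hold in important classes of spaces. For instance, H\'ajek, Kania and Russo \cite{hkr}, extending results of Kania and Kochanek \cite{kk}, obtained $\EO(\omega_1)$ for all nonseparable reflexive spaces. In general both versions are false. The space $c_0(\Gamma)$ fails $\EO(\omega_1)$ however large $\Gamma$ is (\cite{eo}), and Koszmider \cite{concentrate} constructed a space of density $\cc$ whose sphere has no uncountable $1$-separated subset. Further counterexamples are given in \cite{ghk, equi, kr}.

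For $c_0(\Gamma)$ and for Koszmider's space the failure is due to the choice of the norm. Both have uncountable biorthogonal systems, and Mercourakis and Vassiliadis \cite{mv} showed that such spaces can be renormed so that the sphere contains an uncountable $2$-equilateral set. This leaves the isomorphic problem: \emph{which Banach spaces satisfy $\EO(\omega_1)$ in some equivalent norm?}

Biorthogonal systems give a positive answer for densities above $\cc$ (see Chapter 4 of \cite{hmvz}). Under Martin's Maximum they give it for all nonseparable spaces, by a theorem of Todorcevic \cite{todorcevic}. They cannot give it in {\sf ZFC} at density $\omega_2$, because Brech and Koszmider \cite{bk} forced a space of this density with no uncountable biorthogonal system. Our main result is that density $\omega_2$ nevertheless always suffices, whatever the value of $\cc$.

\begin{theorem}\label{main}
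Every Banach space of density at least $\omega_2$ has an equivalent norm whose unit sphere contains an uncountable $(1+\varepsilon)$-separated set for some $\varepsilon>0$.

More generally, if $\kappa$ is a regular uncountable cardinal and $\dens(\X)>\kappa$, then the norms satisfying $\EO(\kappa)$ form a dense open subset of the set of all equivalent norms on $\X$.
\end{theorem}

It is deduced in Section \ref{quotients} from the following isometric statement, according to which the absence of separated sets forces linear structure.

\begin{theorem}\label{main-dichotomy}
Let $\kappa<\lambda$ be regular uncountable cardinals and let $\dens(\X)\geq\lambda$. Then at least one of the following holds.
\begin{enumerate}
\item $\X$ satisfies $\EO(\kappa)$.
\item There is a closed subspace $\Y\subseteq\X$ of density less than $\lambda$ such that $\X/\Y$ has an Auerbach system of cardinality $\lambda$ whose vectors form a monotone transfinite basic sequence.
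\end{enumerate}
\end{theorem}

This is Proposition \ref{dichotomy}. The space of \cite{concentrate} is a renorming of a Johnson--Lindenstrauss space, whose quotient by $c_0$ is $c_0(\cc)$. Theorem \ref{main-dichotomy} shows that, above density $\omega_1$, a long Auerbach system modulo a small subspace is present in \emph{every} counterexample. It also shows that the space of \cite{bk} satisfies $\EO(\omega_1)$ in all of its equivalent norms.

The closest earlier results with the same threshold concern special classes of spaces. A WLD space of density greater than $\omega_1$ has an Auerbach system of cardinality equal to its density (Theorem C of \cite{hkr}), and a $C(K)$ space of density greater than $\omega_1$ has an uncountable semi-biorthogonal system (\cite{todorcevic}). In Theorem \ref{main-dichotomy} such structural hypotheses are replaced by an elementary covering property equivalent to the failure of $\EO(\kappa)$ (Lemma \ref{covering}).

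The cardinal $\omega_2$ in Theorem \ref{main} cannot be lowered in {\sf ZFC}.

\begin{theorem}\label{main-example}
There is a ccc forcing of cardinality $\omega_1$ which adds a Banach space $\X$ of density $\omega_1$ with the following property. In every equivalent norm on $\X$, for every $\varepsilon>0$, every bounded uncountable set $A\subseteq\X$ contains two distinct points at distance less than $\frac12\diam(A)+\varepsilon$. In particular, no equivalent norm on $\X$ satisfies $\EO(\omega_1)$ or admits an uncountable equilateral set.
\end{theorem}

This is proved in Section \ref{example}. The factor $\frac12$ is optimal by the Riesz lemma. Theorem \ref{main-example} gives a negative answer to the question, raised at the end of the introduction of \cite{concentrate}, whether {\sf ZFC} proves that every nonseparable Banach space has a renorming with an uncountable $2$-equilateral set of unit vectors. The construction uses the method of finite dimensional conditions of Lopez-Abad and Todorcevic \cite{lat}, which has its roots in \cite{bgt, shelah}.

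So the isomorphic form of the uncountable Elton--Odell theorem is true at all densities from $\omega_2$ on, and at density $\omega_1$ it is undecidable (provided that Martin's Maximum is consistent).

Finally we return to fixed norms. In Section 5 of \cite{concentrate} Koszmider asked which nonseparable metric spaces embed isometrically into all nonseparable Banach spaces. There are none.

\begin{theorem}\label{main-metric}
There is an equivalent norm $\|\ \|_T$ on $\ell_1(\omega_1)$ such that no nonseparable metric space embeds isometrically into both $c_0(\omega_1)$ and $(\ell_1(\omega_1),\|\ \|_T)$.
\end{theorem}

The norm is of the type used by Koszmider and Wark in \cite{kw}. Under {\sf CH} the answer to the question can also be derived from the spaces with no uncountable almost equilateral sets discussed in \cite{ramsey}. The proof in Section \ref{metric} needs no additional axioms.

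\section{Preliminaries and terminology}\label{preliminaries}

\subsection{Notation}

We write $\dens(\X)$ for the least cardinality of a norm dense subset of $\X$ and $\cc$ for the cardinality of $\R$. A family $(y_\xi,\psi_\xi)_{\xi\in I}$ in $\X\times\X^*$ is a biorthogonal system if $\psi_\xi(y_\xi)=1$ and $\psi_\xi(y_\zeta)=0$ for $\xi\neq\zeta$. It is an Auerbach system if moreover all $y_\xi$ and $\psi_\xi$ have norm one. A transfinite sequence $(e_\xi)$ of nonzero vectors is a monotone basic sequence if
$$\Big\|\sum_{i\leq k}a_ie_{\xi_i}\Big\|\leq\Big\|\sum_{i\leq n}a_ie_{\xi_i}\Big\|$$
whenever $\xi_1<\dots<\xi_n$, $k\leq n$ and $a_1,\dots,a_n\in\R$.

A norm $|\ |$ is $(1+\eta)$-close to $\|\ \|$ if $(1+\eta)^{-1}\|x\|\leq|x|\leq(1+\eta)\|x\|$ for all $x$. These neighbourhoods define the usual topology on the set of equivalent norms.

For forcing, the $\Delta$-system lemma and stationary sets we refer to \cite{jech}. If $\kappa<\lambda$ are regular, then the ordinals below $\lambda$ of cofinality $\kappa$ form a stationary set. By Fodor's lemma, a function $\gamma$ defined on a stationary subset of $\lambda$ and satisfying $\gamma(\delta)<\delta$ is constant on a stationary set.

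\subsection{Separated sets in balls and in spheres}

The following fact is well known.

\begin{lemma}\label{ball}
If $0<r<s$ and a closed ball of radius $r$ in $\X$ contains an $s$-separated set of cardinality $\kappa$, then $\X$ satisfies $\EO(\kappa)$.
\end{lemma}
\begin{proof}
After a translation and a scaling the ball is the unit ball and $s>1$. Let $x,y$ be distinct points of the set. They are nonzero. The convex function $t\mapsto\|tx-y\|$ is at most $1$ at $t=0$ and at least $s$ at $t=1$, so it is at least $s$ at $t=1/\|x\|\geq1$. The same argument for $t\mapsto\|ty-x/\|x\|\|$ shows that $x/\|x\|$ and $y/\|y\|$ are at distance at least $s$.
\end{proof}

\subsection{Renormings induced by biorthogonal systems}

We need a variant of the renorming from \cite{mv} which stays close to the original norm.

\begin{lemma}\label{renorming}
Let $(y_\xi,\psi_\xi)_{\xi\in I}$ be an infinite biorthogonal system in $\X$ with $\|\psi_\xi\|\leq1$ and $\|y_\xi\|\leq C$, and let $0<\eta\leq1$. There is a norm $|\ |$ on $\X$ such that
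$$C^{-1}\|x\|\leq|x|\leq(1+\eta)\|x\|$$
for all $x\in\X$ and $\{y_\xi:\xi\in I\}$ is a $(1+\eta)$-separated subset of its unit sphere.
\end{lemma}
\begin{proof}
Note that $C\geq1$ and put
$$|x|=\max\Big(C^{-1}\|x\|,\ \sup_{\xi\neq\zeta}|\psi_\xi(x)-\eta\psi_\zeta(x)|\Big).$$
The two estimates are clear, and $|y_\xi|=1$ by biorthogonality. For $\xi\neq\zeta$ the functional $\psi_\xi-\eta\psi_\zeta$ takes the value $1+\eta$ at $y_\xi-y_\zeta$.
\end{proof}

\section{Auerbach systems in quotients of spaces which fail $\EO(\kappa)$}\label{quotients}

In a space which fails $\EO(\kappa)$, any point $x$ can be replaced by fewer than $\kappa$ points of a given set $N$ without increasing the distance to any element of $N$.

\begin{lemma}\label{covering}
For a regular uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\X$ fails $\EO(\kappa)$.
\item For every nonempty $N\subseteq\X$ and every $x\in\X$ there is $A\subseteq N$ of cardinality less than $\kappa$ such that
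$$\dist(z,A)\leq\|z-x\|\quad\hbox{for all }z\in N.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). For rationals $0<r<s$ let $A_{r,s}$ be a maximal $s$-separated subset of $\{z\in N:\|z-x\|\leq r\}$. By Lemma \ref{ball} each $A_{r,s}$ has cardinality less than $\kappa$, and so does the union $A$ of these countably many sets. If $z\in N$ and $\|z-x\|<r<s$, then $\dist(z,A_{r,s})<s$ by maximality. Letting $s$ decrease to $\|z-x\|$ we get (2).

If $N$ is a $(1+\varepsilon)$-separated subset of the unit sphere of cardinality $\kappa$, then (2) fails for $N$ and $x=0$.
\end{proof}

We will use the inequality in (2) once for each term of a transfinite sequence, so it is essential that its constant is exactly $1$.

\begin{proposition}\label{dichotomy}
Let $\kappa<\lambda$ be regular uncountable cardinals. Suppose that $\dens(\X)\geq\lambda$ and $\X$ fails $\EO(\kappa)$. Then there are a closed subspace $\Y\subseteq\X$ of density less than $\lambda$, a set $S\subseteq\lambda$ of cardinality $\lambda$ and unit vectors $(e_\delta)_{\delta\in S}$ in $\X/\Y$ such that
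\begin{equation}\label{monotone}
|a_k|\leq\Big\|\sum_{i\leq k}a_ie_{\delta_i}\Big\|\leq\Big\|\sum_{i\leq n}a_ie_{\delta_i}\Big\|
\end{equation}
for all $\delta_1<\dots<\delta_n$ in $S$, all $a_1,\dots,a_n\in\R$ and $1\leq k\leq n$. Consequently the $e_\delta$ form a monotone basic sequence and are the vectors of an Auerbach system.
\end{proposition}
\begin{proof}
Choose vectors $y_\alpha$ for $\alpha<\lambda$ by recursion so that $y_\alpha\notin\X_\alpha$, where $\X_\alpha$ is the closed linear span of $\{y_\beta:\beta<\alpha\}$. This is possible because $\dens(\X_\alpha)<\lambda$.

Fix $\delta<\lambda$ of cofinality $\kappa$. Lemma \ref{covering}, applied to $N=\X_\delta$ and $x=y_\delta$, gives $A_\delta\subseteq\X_\delta$ of cardinality less than $\kappa$ such that
\begin{equation}\label{A1}
\dist(z,A_\delta)\leq\|z-y_\delta\|\quad\hbox{for all }z\in\X_\delta.
\end{equation}
After adding countably many points of $\X_\delta$ to $A_\delta$ we also have
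\begin{equation}\label{A2}
\dist(y_\delta,A_\delta)=\dist(y_\delta,\X_\delta).
\end{equation}
Each element of $\X_\delta$ lies in the closed span of countably many $y_\beta$ with $\beta<\delta$. As $\delta$ has cofinality $\kappa$, there is $\gamma(\delta)<\delta$ with $A_\delta\subseteq\X_{\gamma(\delta)}$.

By Fodor's lemma there are $\gamma<\lambda$ and a stationary set $S\subseteq\lambda$ of ordinals of cofinality $\kappa$ such that $\gamma(\delta)=\gamma$ for all $\delta\in S$. Put $\Y=\X_\gamma$ and let $Q:\X\to\X/\Y$ be the quotient map. Then $A_\delta\subseteq\Y\subseteq\X_\delta$ for $\delta\in S$. In particular \eqref{A2} gives $\|Qy_\delta\|=\dist(y_\delta,\X_\delta)>0$.

We claim that for all $\delta\in S$, $z\in\X_\delta$ and $t\in\R$
\begin{equation}\label{step}
\max\big(\|Qz\|,\ |t|\,\|Qy_\delta\|\big)\leq\|Qz+tQy_\delta\|.
\end{equation}
We may assume that $t\neq0$. Take any $w\in\Y$ and put $z'=-(z+w)/t$. Then $z'\in\X_\delta$ and
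$$\|z+w+ty_\delta\|=|t|\,\|z'-y_\delta\|.$$
By \eqref{A1} the right-hand side is at least
$$|t|\dist(z',A_\delta)\geq|t|\dist(z',\Y)=\|Qz\|.$$
It is also at least $|t|\dist(y_\delta,\X_\delta)=|t|\,\|Qy_\delta\|$. Taking the infimum over $w\in\Y$ we obtain \eqref{step}.

Put $e_\delta=Qy_\delta/\|Qy_\delta\|$ for $\delta\in S$. If $\delta_1<\dots<\delta_n$ are in $S$ and $k\leq n$, then $\sum_{i<k}a_ie_{\delta_i}$ belongs to $Q[\X_{\delta_k}]$. So \eqref{step} gives
$$\max\Big(\Big\|\sum_{i<k}a_ie_{\delta_i}\Big\|,\ |a_k|\Big)\leq\Big\|\sum_{i\leq k}a_ie_{\delta_i}\Big\|$$
for every $k\leq n$, and \eqref{monotone} follows. By \eqref{monotone} the coordinate functionals on the linear span of the $e_\delta$ have norm one. Their Hahn--Banach extensions $e_\delta^*$ complete the $e_\delta$ to an Auerbach system in $\X/\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from the second one for $\kappa=\omega_1$.

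To prove density, fix an equivalent norm $\|\ \|$ which fails $\EO(\kappa)$ and fix $0<\eta\leq1$. Proposition \ref{dichotomy} for this norm and $\lambda=\kappa^+$ gives a quotient map $Q:\X\to\X/\Y$ and an Auerbach system $(e_\delta,e^*_\delta)_{\delta\in S}$ of cardinality $\kappa^+$ in $\X/\Y$. Choose $u_\delta\in\X$ with $Qu_\delta=e_\delta$ and $\|u_\delta\|\leq1+\eta$. Apply Lemma \ref{renorming} to $(u_\delta,e_\delta^*\circ Q)_{\delta\in S}$ with $C=1+\eta$. The resulting norm is $(1+\eta)$-close to $\|\ \|$ and satisfies $\EO(\kappa^+)$, hence $\EO(\kappa)$.

To prove openness, let $A$ be a $(1+\varepsilon)$-separated subset of the unit sphere of $\|\ \|$ of cardinality $\kappa$, and take $\eta>0$ with $(1+\eta)^2<1+\varepsilon$. In any norm $(1+\eta)$-close to $\|\ \|$ the set $A$ lies in a ball of radius $1+\eta$ and is $(1+\varepsilon)/(1+\eta)$-separated. So Lemma \ref{ball} applies.
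\end{proof}

\begin{remark}
The passage to a quotient in Theorem \ref{main-dichotomy} cannot be avoided in {\sf ZFC}. If $\cc\geq\omega_2$, then the space of \cite{concentrate} has density at least $\omega_2$, fails $\EO(\omega_1)$ and has no uncountable Auerbach system. The case $\kappa=\lambda=\omega_1$ cannot be included either, by Theorem \ref{main-example} and Lemma \ref{renorming}.
\end{remark}

\section{A space of density $\omega_1$ which fails $\EO(\omega_1)$ in every equivalent norm}\label{example}

\begin{definition}
The forcing $\PP$ consists of all pairs $p=(D_p,h_p)$, where $D_p\subseteq\omega_1$ is finite and $h_p:D_p\times D_p\to\{-1,0,1\}$ satisfies $h_p(\alpha,\alpha)=1$ and $h_p(\alpha,\beta)=0$ for $\alpha>\beta$. The functions $h_p(\alpha,\cdot)$ for $\alpha\in D_p$ are called the rows of $p$. We put $q\leq p$ if $D_q\supseteq D_p$, $h_q$ extends $h_p$, and the restriction to $D_p$ of each row of $q$ is zero, a row of $p$, or the negative of a row of $p$.
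\end{definition}

The relation $\leq$ is transitive and $\PP$ has cardinality $\omega_1$. We regard elements of $\R^{D_p}$ as finitely supported functions on $\omega_1$. For $v\in\R^{D_p}$ and $\alpha\in D_p$ put
$$h_p(\alpha,v)=\sum_{\beta\in D_p}h_p(\alpha,\beta)v(\beta),\qquad\|v\|_p=\max_{\alpha\in D_p}|h_p(\alpha,v)|,$$
where the maximum of the empty set is $0$.

We call conditions $p_i=(D_i,h_i)$ and vectors $v_i\in\Q^{D_i}$, $i\leq m$, \emph{aligned} if
\begin{itemize}
\item the sets $D_i$ have the same size and a common initial segment $R$, and for $i<j$ every element of $D_i\setminus R$ is below every element of $D_j\setminus R$;
\item the increasing bijection $\pi_{ij}:D_i\to D_j$ carries $h_i$ to $h_j$ and $v_i$ to $v_j$.
\end{itemize}
Any $\omega_1$-sequence of pairs $(p_\xi,v_\xi)$ with $v_\xi\in\Q^{D_{p_\xi}}$ has aligned subsequences of every finite length. Indeed, there are only countably many isomorphism types of such pairs, and after an application of the $\Delta$-system lemma only countably many of the sets $D_{p_\xi}\setminus R$ meet a given countable ordinal.

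For $n\geq1$ we use the coefficients
\begin{equation}\label{coefficients}
c_0=1,\qquad c_1=-1,\qquad c_j=-\frac{(-1)^j}{2n}\quad\hbox{for }2\leq j\leq2n+1.
\end{equation}
Note that $\sum_jc_j=0$ and $\sum_j|c_j|=3$.

\begin{lemma}\label{amalgamation}
If $(p_j,v_j)$, $j\leq2n+1$, are aligned, then there is a condition $q$ below all $p_j$ such that
$$\Big\|\sum_{j\leq2n+1}c_jv_j\Big\|_q\leq\frac{\|v_0\|_{p_0}}{2n}.$$
In particular $\PP$ is ccc.
\end{lemma}
\begin{proof}
Define $\sigma_{ij}$ for $i,j\leq2n+1$ by
$$\sigma_{ii}=1,\qquad\sigma_{0j}=(-1)^j\ \hbox{ and }\ \sigma_{1j}=-(-1)^j\quad\hbox{for }j\geq2,$$
and $\sigma_{ij}=0$ in all other cases. Let $D_q=\bigcup_jD_j$. The functions $h_j$ agree on $R\times R$. Let $h_q$ extend all of them, and on the remaining pairs put
$$h_q(\alpha,\beta)=\sigma_{ij}h_j(\pi_{ij}(\alpha),\beta)\quad\hbox{for }\alpha\in D_i\setminus R,\ \beta\in D_j\setminus R,\ i\neq j.$$
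Since $\sigma_{ij}=0$ for $i>j$, this defines a condition $q$.

If $\alpha\in R$, then the restriction of $h_q(\alpha,\cdot)$ to $D_j$ is $h_j(\alpha,\cdot)$. If $\alpha\in D_i\setminus R$, then it is $\sigma_{ij}h_j(\pi_{ij}(\alpha),\cdot)$, because both functions vanish on $R$. Hence $q\leq p_j$ for all $j$.

Put $v=\sum_jc_jv_j$. For $\alpha\in R$ the number $h_q(\alpha,v_j)$ does not depend on $j$, so $h_q(\alpha,v)=0$. For $\alpha\in D_i\setminus R$ we have $h_q(\alpha,v_j)=\sigma_{ij}h_i(\alpha,v_i)$, so
$$|h_q(\alpha,v)|\leq\|v_0\|_{p_0}\Big|\sum_j\sigma_{ij}c_j\Big|.$$
The last sum equals $1-1=0$ for $i=0$, it equals $-1+1=0$ for $i=1$, and it equals $c_i=\pm1/(2n)$ for $i\geq2$.
\end{proof}

Let $G\subseteq\PP$ be a generic filter. Any ordinal below $\omega_1$ can be added to a condition by giving it a row and a column which vanish off the diagonal. So $h=\bigcup_{p\in G}h_p$ is defined on all of $\omega_1\times\omega_1$. In the generic extension put $x_\beta=h(\cdot,\beta)\in\ell_\infty(\omega_1)$, and let $\X_G$ be the closed linear span of $\{x_\beta:\beta<\omega_1\}$ in the supremum norm. For $\alpha<\beta$ we have $(x_\beta-x_\alpha)(\beta)=1$, so $\X_G$ has density $\omega_1$.

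Write $x(v)=\sum_\beta v(\beta)x_\beta$ for a finitely supported $v$. Then
\begin{equation}\label{norm}
\|x(v)\|_\infty=\|v\|_p\quad\hbox{for }p\in G\hbox{ and }v\in\R^{D_p}.
\end{equation}
Indeed, given $\alpha<\omega_1$, take $q\in G$ below $p$ with $\alpha\in D_q$. Then $x(v)(\alpha)=h_q(\alpha,v)$. This is $h_p(\alpha,v)$ if $\alpha\in D_p$, and in any case it is $0$ or $\pm h_p(\gamma,v)$ for some $\gamma\in D_p$.

\begin{proposition}\label{capturing}
In the generic extension, for every bounded uncountable $A\subseteq\X_G$ and every $\varepsilon>0$ there are $n\geq1$ and distinct $y_0,\dots,y_{2n+1}\in A$ such that
$$\Big\|y_0-y_1-\frac1{2n}\sum_{i=1}^n(y_{2i}-y_{2i+1})\Big\|_\infty<\varepsilon.$$
\end{proposition}
\begin{proof}
By scaling it is enough to consider subsets of the unit ball. Suppose that $p$ forces that $(\dot y_\xi)_{\xi<\omega_1}$ is an injective sequence in the unit ball of $\X_G$. Fix $n\geq1$ and let $c_j$ be as in \eqref{coefficients}. It suffices to find $q\leq p$ and $\xi_0<\dots<\xi_{2n+1}$ such that $q$ forces $\|\sum_jc_j\dot y_{\xi_j}\|_\infty\leq4/n$.

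For each $\xi<\omega_1$ choose $p_\xi\leq p$ and $v_\xi\in\Q^{D_{p_\xi}}$ such that
$$p_\xi\Vdash\|\dot y_\xi-x(v_\xi)\|_\infty\leq1/n.$$
By \eqref{norm} we have $\|v_\xi\|_{p_\xi}\leq2$. Find $\xi_0<\dots<\xi_{2n+1}$ for which the pairs $(p_{\xi_j},v_{\xi_j})$ are aligned, and let $q$ be given by Lemma \ref{amalgamation}. By \eqref{norm} again, $q$ forces that
$$\Big\|\sum_jc_j\dot y_{\xi_j}\Big\|_\infty\leq\Big\|\sum_jc_jv_{\xi_j}\Big\|_q+\frac1n\sum_j|c_j|\leq\frac1n+\frac3n,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Let $|\ |$ be an equivalent norm on $\X_G$, say $|x|\leq C\|x\|_\infty$. Let $A\subseteq\X_G$ be bounded and uncountable, with diameter $d$ in $|\ |$. Proposition \ref{capturing} with $\varepsilon/C$ in place of $\varepsilon$ gives distinct points of $A$ such that
$$|y_0-y_1|<\frac1{2n}\sum_{i=1}^n|y_{2i}-y_{2i+1}|+\varepsilon\leq\frac d2+\varepsilon.$$
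If $A$ lies in the unit sphere, then $d\leq2$, so $A$ is not $(1+\varepsilon)$-separated. Taking $\varepsilon=d/2$ we see that $A$ is never equilateral.
\end{proof}

\section{Two Banach spaces with no common nonseparable metric subspace}\label{metric}

Fix distinct reals $s_\alpha\in(0,\frac12)$ for $\alpha<\omega_1$ and define $T:\ell_1(\omega_1)\to\ell_2$ by
$$Tx=\Big(\sum_{\alpha<\omega_1}x(\alpha)s_\alpha^k\Big)_{k\geq0}.$$
This operator is bounded. It is injective, because a finite signed measure on a compact interval is determined by its moments. Put $\|x\|_T=\|x\|_1+\|Tx\|_2$.

We use the following standard fact, obtained by approximating with finitely supported rational vectors and applying the $\Delta$-system lemma. Given $\varepsilon>0$, every uncountable family in $c_0(\omega_1)$ or in $\ell_1(\omega_1)$ has an uncountable subfamily which is within $\varepsilon$ of a family $(z+u_\alpha)_\alpha$, where $z$ and the $u_\alpha$ have pairwise disjoint finite supports and all $u_\alpha$ have the same norm. We call this an \emph{$\varepsilon$-decomposition} of the subfamily with root $z$.

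\begin{proof}[Proof of Theorem \ref{main-metric}]
Suppose that a nonseparable metric space $(M,d)$ embeds isometrically into both spaces. For some $r>0$ it contains an $r$-separated family $(m_\alpha)_{\alpha<\omega_1}$. Let $f_\alpha\in c_0(\omega_1)$ and $g_\alpha\in\ell_1(\omega_1)$ be the images of $m_\alpha$. We may assume that $(f_\alpha)_{\alpha<\omega_1}$ has an $(r/10)$-decomposition with root $z$.

As $\ell_2$ is separable, all but countably many $Tg_\alpha$ are condensation points of $\{Tg_\alpha:\alpha<\omega_1\}$. They do not lie on one line, because $T$ is injective and a line contains no uncountable $r$-separated set. So there are three noncollinear condensation points $t_1,t_2,t_3$. Take $\eta>0$ such that
\begin{equation}\label{triangle}
\|t_i-t_j\|_2+\|t_j-t_k\|_2-\|t_i-t_k\|_2\geq\eta\quad\hbox{whenever }\{i,j,k\}=\{1,2,3\},
\end{equation}
and let $0<\varepsilon<\min(r/10,\eta/36)$. Choose pairwise disjoint uncountable sets $A_1,A_2,A_3\subseteq\omega_1$ such that for each $i$
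\begin{itemize}
\item $\|Tg_\alpha-t_i\|_2\leq\varepsilon$ for $\alpha\in A_i$,
\item $(f_\alpha)_{\alpha\in A_i}$ has an $\varepsilon$-decomposition $z_i+u_\alpha$, with $\|u_\alpha\|_\infty=a_i$,
\item $(g_\alpha)_{\alpha\in A_i}$ has an $\varepsilon$-decomposition $w_i+v_\alpha$ in $\|\ \|_1$, with $\|v_\alpha\|_1=b_i$.
\end{itemize}
We may assume that $a_1\leq a_2\leq a_3$. At any fixed coordinate, $f_\alpha$ is within $r/10$ of $z$ and within $\varepsilon$ of $z_i$ for all but at most two $\alpha\in A_i$. Hence $\|z_i-z\|_\infty\leq r/5$. Since $a_i\geq r-2\varepsilon$, we get $\|z_i-z_j\|_\infty<a_i$ for all $i,j$.

Choose distinct $\alpha_i,\beta_i\in A_i$ for $i=1,2,3$ so that the six corresponding vectors $u_\alpha$ have supports disjoint from each other and from the supports of $z_1,z_2,z_3$, and likewise for the $v_\alpha$ and $w_1,w_2,w_3$. Put $d_{ij}=d(m_{\alpha_i},m_{\beta_j})$. Computing this distance in the two spaces we obtain
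$$|d_{ij}-\max(a_i,a_j)|\leq2\varepsilon,$$
$$\big|d_{ij}-\big(\|w_i-w_j\|_1+\|t_i-t_j\|_2+b_i+b_j\big)\big|\leq4\varepsilon.$$
Thus $\rho_{ij}=d_{ij}-\frac12(d_{ii}+d_{jj})$ is within $4\varepsilon$ of $\frac12|a_i-a_j|$ and within $8\varepsilon$ of $\|w_i-w_j\|_1+\|t_i-t_j\|_2$. The first estimate gives $\rho_{12}+\rho_{23}-\rho_{13}\leq12\varepsilon$. The second one, together with \eqref{triangle} and the triangle inequality in $\ell_1(\omega_1)$, gives $\rho_{12}+\rho_{23}-\rho_{13}\geq\eta-24\varepsilon$. This contradicts $\varepsilon<\eta/36$.
\end{proof}

\section{Final remarks and open problems}

Proposition \ref{capturing} is an approximate statement, so it does not exclude uncountable sets of unit vectors whose distances exceed $1$ by arbitrarily small amounts. By Theorem \ref{main}, the next question concerns only spaces of density $\omega_1$.

\begin{question}
Does {\sf ZFC} prove that every nonseparable Banach space has an equivalent norm whose unit sphere contains an uncountable $(1+)$-separated set?
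\end{question}

In the second case of Theorem \ref{main-dichotomy}, Lemma \ref{renorming} with $\eta=1$ gives a renorming with a $2$-equilateral set of $\lambda$ unit vectors. In the first case we have no control over $\varepsilon$ or over the individual distances.

\begin{question}
Does every Banach space of density at least $\omega_2$ have an equivalent norm admitting an uncountable equilateral set?
\end{question}

Finally, we have shown that the inequality $\dens(\X)>\kappa$ in Theorem \ref{main} is needed only for $\kappa=\omega_1$, and there an example in {\sf ZFC} is excluded by the theorem of Todorcevic.

\begin{question}
Are there in {\sf ZFC} a regular uncountable cardinal $\kappa$ and a Banach space of density $\kappa$ which fails $\EO(\kappa)$ in every equivalent norm?
\end{question}

\end{document}
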